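\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\cU}{\mathscr U}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Universality with Equal Diffusion Rates]{Universality of Reaction-Diffusion Systems with Equal Diffusion Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the effects of unequal diffusion rates can be reproduced with a single rate. On any bounded smooth domain, every reaction-diffusion system with $m$ species is a limit of autonomous, spatially homogeneous systems with $2m+10$ species which all diffuse equally fast. Stable patterns are approximated for all time. The number of species depends neither on the accuracy nor on the space dimension. We then extend the finite-time result to arbitrary deterministic evolutions. On a flat torus it suffices that the evolution commutes with rigid motions, and in general one adds a marker with a fixed initial profile. The main step recovers the Laplacian of a concentration from the traces of higher powers of its Hessian. We close with three examples.
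\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with reaction-diffusion systems
\begin{equation}\label{eq:RD}
\partial_tU=D\Delta U+R(U),
\end{equation}
where $U=U(t,x)$ is a vector of concentrations, $D$ is a non-negative diagonal matrix, and the kinetics $R$ depend neither on $t$ nor on $x$. The variable $x$ ranges over a bounded domain with no-flux boundary conditions or over a flat torus. We ask what such a system can do if all species diffuse at the same rate, that is, if it has the form
\begin{equation}\label{eq:EQ}
\partial_tU=\Delta U+R(U).
\end{equation}

The classical theory indicates that \eqref{eq:EQ} is much poorer than \eqref{eq:RD}. Turing's instability \cite{Turing} requires unequal rates, and with equal rates every closed convex set which is invariant for the kinetics remains invariant under diffusion \cite{CCS}. Since small molecules in solution have similar diffusivities, the need for unequal rates has been debated for a long time. Nearly equal rates suffice for a Turing instability close to degenerate kinetics \cite{PH}. For exactly equal rates, individual phenomena are known. Vastano et al.\ \cite{VPHS} found patterns numerically, Weinberger \cite{Weinberger} showed that equal diffusion can cause blow-up, and Ninomiya \cite{Ninomiya} showed that it can destabilize a degenerate stable equilibrium.

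The same issue arises in the theory of reaction-diffusion approximation, which asks which equations are limits of systems \eqref{eq:RD} with auxiliary species; see the review \cite{INY}. Positive answers are known for classes of cross-diffusion systems \cite{IMN,Murakawa2}, for degenerate parabolic systems \cite{Murakawa1} and for semilinear wave equations \cite{NY}. They are also known for equations with a radial convolution term, by \cite{NTY} in one dimension and by \cite{IT} in all dimensions. A related correspondence for Cahn-Hilliard dynamics is developed in \cite{ZF}. Each of these constructions is adapted to one class of equations, and each uses unequal rates. In \cite{NTY,IT} the number of species also depends on the accuracy. To our knowledge, it has been open whether unequal rates are needed, even for the target equation $\partial_tv=2\Delta v$.

We show that they are not needed, and that a fixed number of species is enough. Let $X$ be the space of square integrable or of continuous functions. We say that a set of trajectories $\cU\subset C([0,T];X^m)$ \emph{has an equal diffusion approximation} if for every $\eta>0$ there is a smooth, globally Lipschitz map $R\colon\R^{2m+10}\to\R^{2m+10}$ such that, for every $v\in\cU$, the first $m$ components $u$ of the solution of \eqref{eq:EQ} with $U(0)=(v(0),0)$ satisfy
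\begin{equation}\label{eq:approx}
\sup_{0\le t\le T}\|u(t)-v(t)\|_{X^m}\le\eta .
\end{equation}
Thus one system serves all of $\cU$, and the auxiliary species start from zero. In non-technical terms, our results are the following.

\begin{itemize}
\item Every compact family of solutions of \eqref{eq:RD} has an equal diffusion approximation, for every $D$ and in every dimension. The same holds for Schr\"odinger and other semilinear equations; see Theorem~\ref{thm:semilinear}.
\item In the parabolic case, stable patterns and other attractors are approximated for all $t\ge0$; see Theorem~\ref{thm:alltime}.
\item After a marker with a fixed initial profile has been added, every compact deterministic family of trajectories has an equal diffusion approximation; see Theorem~\ref{thm:marker}.
\item On a flat torus no marker is needed if the evolution commutes with rigid motions. Consequently, every semiflow which can be approximated by systems \eqref{eq:RD} of any size can be approximated with equal rates and $2m+10$ species; see Theorem~\ref{thm:torus} and Corollary~\ref{cor:collapse}.
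\end{itemize}

The main difficulty is to let the kinetics detect $\Delta y$ for a concentration $y$. With two rates one compares two copies of $y$ after a short time, but with one rate the copies stay equal. What remains visible is the failure of diffusion to commute with products. This yields the carr\'e du champ $\nabla f\cdot\nabla g$ and its iterate $D^2f:D^2g$, familiar from the Bakry-\'Emery calculus \cite{BGL}. In particular it yields $q_2(y)$, where $q_k(y):=\tr\big((D^2y)^k\big)$. The Riccati identity
\begin{equation}\label{eq:Riccati}
k\,q_{k+1}(y)=\frac{\mathrm d}{\mathrm dt}\Big|_{t=0}q_k\big(y+\tfrac t2|\nabla y|^2\big)-\nabla y\cdot\nabla q_k(y)
\end{equation}
then produces all $q_k$ with $k\ge2$. The missing trace $q_1(y)=\Delta y$ is a limit of linear combinations of these, because the identity function is a locally uniform limit of polynomials without constant and linear terms.

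All these operations are carried out on a fast time scale by a fixed set of species, which an oscillator calls in turn. The use of a chemical clock to order reactions is borrowed from molecular programming \cite{SS,VSK}. Our density arguments follow the Stone-Weierstrass approach to the approximation of operators \cite{CC,LLS,Yarotsky}. On the torus they need an additional fact: two explicit families of scalar quantities determine a periodic field up to a rigid motion.

Section~\ref{sec:prelim} collects facts on the heat semigroup and on perturbed orbits. Section~\ref{sec:problems} describes the obstacles caused by equal rates. In Section~\ref{sec:fast} we build the kinetics, and in Section~\ref{sec:main} we prove the approximation theorems. Section~\ref{sec:examples} contains three examples, and Section~\ref{sec:outlook} lists some open questions.

\section{Preliminaries}\label{sec:prelim}

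\subsection{The Heat Semigroup}

Throughout, $\Omega$ is either a bounded connected domain in $\R^d$ with smooth boundary and Neumann conditions, or a flat torus $\R^d/\Lambda$. The space $X$ is $L^2(\Omega)$ or $C(\overline\Omega)$, and $\|\cdot\|$ denotes the maximum of the $X$-norms of the components. Solutions are mild solutions. The heat semigroup $\e^{t\Delta}$ is a $C_0$-semigroup of contractions on $X$, and for $t>0$ it is compact from $L^2(\Omega)$ to $C(\overline\Omega)$.

Let $P_\lambda$ be the orthogonal projection onto $\ker(\Delta+\lambda)$, so that $P_0$ is the mean value. A \emph{multiplier} is a finite sum $\sum\mu_\lambda P_\lambda$ with $\mu_\lambda\in\R$. We fix the multipliers
\[
J_k:=\sum_{\lambda\le N_k}\e^{-\lambda/k}P_\lambda\qquad(k\in\N),
\]
where $N_k$ is so large that $\|J_k-\e^{\Delta/k}\|_{\mathcal B(X)}\le1/k$. Then $J_k\to I$ strongly, and hence uniformly on compact sets.

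\subsection{Interior Estimates}

We equip $C^\infty(\Omega)$ with a metric for the locally uniform convergence of all derivatives. A set of functions is called \emph{tame} if it is bounded in $L^\infty(\Omega)$ and every derivative is uniformly bounded on every compact subset of $\Omega$. Tame sets are relatively compact in $C^\infty(\Omega)$.

\begin{lemma}\label{lem:tame}
For $t>0$, the operator $\e^{t\Delta}$ maps bounded subsets of $L^2(\Omega)$ to tame sets. If $B$ is tame, then so is $\{\e^{t\Delta}f:f\in B,\ 0\le t\le1\}$, and for each $k$
\[
\e^{t\Delta}f=\sum_{j\le k}\frac{t^j}{j!}\Delta^jf+O(t^{k+1})
\]
in every seminorm of $C^\infty(\Omega)$, uniformly for $f\in B$.
\end{lemma}

\begin{proof}
The first claim follows from the interior derivative estimates for bounded solutions of the heat equation. For the second, the $L^\infty$ bound is the maximum principle. Let $\Omega'\Subset\Omega$ be open and let $\zeta\in C_c^\infty(\Omega)$ equal one on $\Omega'$. Subtract from $\e^{t\Delta}f$ the solution of the heat equation on $\R^d$ with initial value $\zeta f$. The difference is bounded and, extended by zero to $t<0$, solves the heat equation in $(-\infty,1]\times\Omega'$. So the interior estimates apply again. On the torus one simply commutes derivatives with $\e^{t\Delta}$. The expansion is Taylor's formula, since $\partial_t^j\e^{t\Delta}f=\Delta^j\e^{t\Delta}f$.
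\end{proof}

\subsection{Perturbed Orbits}

\begin{lemma}\label{lem:orbits}
Let $\Phi\colon X^m\to X^m$ be continuous, $K_0\subset X^m$ compact and $L\in\N$. Let $S_k,S_k'$ be bounded operators which converge strongly to $I$, and let $\delta_k\to0$. Suppose that $u_k^0\in K_0$ and that
\[
\|u_k^{j+1}-S_k\Phi(S_k'u_k^j)\|\le\delta_k
\]
for all those $j<L$ for which $\max_{i\le j}\|u_k^i-\Phi^i(u_k^0)\|\le1$. Then
\[
\max_{j\le L}\|u_k^j-\Phi^j(u_k^0)\|\to0\qquad(k\to\infty),
\]
uniformly over all such sequences.
\end{lemma}

\begin{proof}
Otherwise there is a subsequence along which the maximum stays away from zero and $u_k^0\to u^0$. Induction on $j$ gives $u_k^j\to\Phi^j(u^0)$, and $\Phi^j(u_k^0)$ has the same limit. This is a contradiction.
\end{proof}

\section{Problems with Equal Diffusion Rates}\label{sec:problems}

\subsection{Problems with the Linearization}\label{sec:linear}

The linearization of \eqref{eq:EQ} at a spatially constant solution has the solution operator $\e^{t\Delta}M(t)$, where $M(t)$ is a matrix. The ratio in which two spatial modes are amplified is therefore the same for all kinetics. This rules out the linear Turing instability. It also shows that linear kinetics cannot approximate even $\partial_tv=0$ or $\partial_tv=2\Delta v$, and that \eqref{eq:approx} cannot in general be extended to derivatives with respect to the initial value. Hence the approximating systems have to be nonlinear even if the target equation is linear.

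\subsection{Problems with Fast Reaction Limits}

The following formal computation serves only as motivation. Consider $\partial_tU=\Delta U+\eps^{-1}R(U)$, where $R$ has an attracting manifold of equilibria $U=\iota(u)$. Let $\varpi$ be the projection along the stable fibres, so that $\varpi\circ\iota$ is the identity. The limit equation is
\[
\partial_tu=\varpi'(\iota(u))\,\Delta\iota(u)=\Delta u+\sum_i\varpi'(\iota(u))\,\iota''(u)[\partial_iu,\partial_iu].
\]
Such a limit creates quadratic gradient terms but leaves the principal part unchanged.

\subsection{Problems with Symmetry}

One restriction is present for all $D$. We regard functions on $\R^d/\Lambda$ as periodic functions on $\R^d$. A \emph{rigid motion} is a map $\gamma x=Qx+b$ with $Q\in O(d)$. It need not preserve the lattice.

\begin{lemma}\label{lem:sym}
Consider a class of $\Lambda$-periodic trajectories whose members are determined by their initial values. Suppose that, for every member $v$ and every rigid motion $\gamma$, the trajectory $v\circ\gamma$ is a member whenever it is $\Lambda$-periodic. If two members satisfy $\tilde v(0)=v(0)\circ\gamma$, then $\tilde v(t)=v(t)\circ\gamma$ for all $t$.
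\end{lemma}

\begin{proof}
As $v(0)\circ\gamma$ is $\Lambda$-periodic, $v(0)$ is invariant under translations in $Q\Lambda$. By uniqueness, so is $v(t)$. Hence $v\circ\gamma$ is $\Lambda$-periodic, and it equals $\tilde v$ by uniqueness.
\end{proof}

The lemma applies to the solutions of \eqref{eq:RD} with globally Lipschitz $R$. So an equation which distinguishes a direction, such as $\partial_tv=\partial_1v$, cannot be approximated for all data unless the auxiliary initial values break the symmetry.

\section{Construction of the Kinetics}\label{sec:fast}

\subsection{Protocols}

We first work with time-dependent kinetics and $n:=2m+8$ species $w=(u,y,s)$. They are the \emph{inputs} $u_1,\dots,u_m$, the \emph{work species} $y_1,\dots,y_{m+3}$ and the \emph{scratch species} $s_1,\dots,s_5$. A \emph{protocol of duration $\tau$} is the solution operator $w(0)\mapsto w(\tau)$ of
\[
\partial_tw=\Delta w+r(t,w),\qquad r\in C_c^\infty((0,\tau)\times\R^n;\R^n).
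\]
Protocols can be concatenated. They are Lipschitz maps of $X^n$. Since $r$ is bounded and vanishes near $t=\tau$, they map bounded subsets of $L^2$ to tame sets. A species \emph{reacts} if its component of $r$ is not identically zero.

Below we write down terms $r$ which are not compactly supported in $w$. In each case $r$ vanishes near $t=0$, and every reacting species solves a linear equation whose coefficients depend only on time and on non-reacting species. Solutions starting in a given bounded set are therefore uniformly bounded while $r$ is active, and $r$ can be cut off without changing them. We do this without further mention.

We use two notions of approximation by protocols.
\begin{itemize}
\item A continuous map $\Theta\colon X^n\to X^n$ is \emph{realizable in time $t\ge0$} if for every compact $B\subset X^n$ and every $\eps>0$ there is a protocol of duration less than $t+\eps$, in which no input reacts, and which is $\eps$-close to $\Theta$ on $B$.
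\item A continuous map $\Theta\colon C^\infty(\Omega)^n\to C^\infty(\Omega)^n$ is \emph{locally realizable} if for every tame $B$ and every $\eps>0$ there is a protocol of duration less than $\eps$, in which only $s_1,\dots,s_4$ react, and which is $\eps$-close to $\Theta$ on $B$ in the metric of $C^\infty(\Omega)^n$.
\end{itemize}

Both classes are closed under composition, and in the first the times add. Indeed, $\Theta(B)$ is relatively compact, so we can choose a protocol $\Pi$ such that $\Theta'\Pi$ is close to $\Theta'\Theta$ on $B$. We then approximate $\Theta'$ on $\Pi(B)$, which is again compact or tame, respectively. The map $\e^{t\Delta}$ is realizable in time $t$. A continuous map which is, on each compact set, a uniform limit of maps realizable in times tending to $t$ is itself realizable in time $t$.

We put $\Gamma_1(f,g):=\nabla f\cdot\nabla g$ and $\Gamma_2(f,g):=\sum_{i,j}\partial_{ij}f\,\partial_{ij}g$. An assignment $w_l:=\dots$ denotes the map which changes $w_l$ as indicated and fixes all other species.

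\begin{lemma}\label{lem:basic}
Let $\varphi$ be a smooth function of the species other than $w_l$, with bounded gradient.
\begin{enumerate}[(a)]
\item The maps $w_l:=0$ and $w_l:=w_l+\varphi(w)$ are realizable in time $0$ if $w_l$ is not an input. They are locally realizable if $w_l$ is one of $s_1,\dots,s_4$.
\item If $w_l$ is one of $s_1,\dots,s_4$ and $i,j\ne l$, then $w_l:=w_l+\Gamma_k(w_i,w_j)$ is locally realizable for $k=1,2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use protocols of duration $\tau\to0$ in which only $w_l$ reacts.

(a) Let $0\le\rho\in C_c^\infty(0,1)$ have integral one. The terms $r_l=-\tau^{-2}\rho(t/\tau)w_l$ and $r_l=\tau^{-1}\rho(t/\tau)\varphi(w)$ give the final values
\[
\e^{-1/\tau}\e^{\tau\Delta}w_l\qquad\text{and}\qquad \e^{\tau\Delta}w_l+\int_0^1\rho(\theta)\,\e^{(1-\theta)\tau\Delta}\varphi(\e^{\theta\tau\Delta}w)\dd\theta .
\]
These converge as required, in $X$ by strong continuity and in $C^\infty(\Omega)$ by Lemma~\ref{lem:tame}.

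(b) Choose $\rho\in C_c^\infty(0,1)$ whose moments of order less than $k$ vanish and whose $k$-th moment is $k!/2^k$. The term $r_l=\tau^{-k-1}\rho(1-t/\tau)w_iw_j$ gives the final value
\[
\e^{\tau\Delta}w_l+\tau^{-k}\int_0^1\rho(\theta)\,\e^{\theta\tau\Delta}\big(\e^{(1-\theta)\tau\Delta}w_i\cdot\e^{(1-\theta)\tau\Delta}w_j\big)\dd\theta .
\]
By Lemma~\ref{lem:tame}, the integral equals a polynomial in $\tau$ up to $O(\tau^{k+1})$, uniformly on tame sets. The coefficients are bidifferential operators with constant coefficients, which we identify by their symbols. For the frequencies $\xi$ and $\zeta$, the symbols are the Taylor coefficients in $\tau$ of
\[
\e^{-\tau(|\xi|^2+|\zeta|^2)}\int_0^1\rho(\theta)\,\e^{-2\theta\tau\,\xi\cdot\zeta}\dd\theta=\tau^k(-\xi\cdot\zeta)^k+O(\tau^{k+1}).
\]
Since $(-\xi\cdot\zeta)^k$ is the symbol of $\Gamma_k$, the claim follows.
\end{proof}

\subsection{Traces of Powers of the Hessian}

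\begin{lemma}\label{lem:trace}
Let $y_j$ be a work species and let $p$ be a real polynomial with $p(0)=p'(0)=0$. Then the map which sets $s_1:=\tr p(D^2y_j)$ and $s_2,s_3,s_4:=0$ is locally realizable.
\end{lemma}

\begin{proof}
Let $E_t(f):=f+\frac t2|\nabla f|^2$ for $t\in\R$, and let $\mathcal E$ be the set of finite compositions of such maps. It contains the identity $E_0$. Let $\mathcal Q$ be the linear span of the operators
\begin{equation}\label{eq:chain}
f\mapsto\Gamma_1\Big(b_1(f),\Gamma_1\big(b_2(f),\dots,\Gamma_1(b_{l-1}(f),\Gamma_2(b_l(f),b_l(f)))\dots\big)\Big)
\end{equation}
with $l\ge1$ and $b_i\in\mathcal E$.

We claim that $q_k\in\mathcal Q$ for all $k\ge2$. This is clear for $q_2(f)=\Gamma_2(f,f)$. If $q\in\mathcal Q$, then $q\circ E_t$ and $f\mapsto\Gamma_1(f,q(f))$ belong to $\mathcal Q$. With $H=D^2f$ we have
\[
D^2E_t(f)=H+t\big(H^2+(\nabla f\cdot\nabla)H\big),
\]
and differentiating the trace of the $k$-th power gives \eqref{eq:Riccati}. Moreover, $q_k\circ E_t$ is a polynomial in $t$ of degree at most $k$. Its derivative at $t=0$ is therefore a linear combination of its values at $t=0,1,\dots,k$. Hence $q_k\in\mathcal Q$ implies $q_{k+1}\in\mathcal Q$, which proves the claim. In particular, $f\mapsto\tr p(D^2f)$ belongs to $\mathcal Q$.

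It remains to evaluate elements of $\mathcal Q$ at $y_j$ with four species, using Lemma~\ref{lem:basic}. A species is overwritten by clearing it and then adding to it. To load $b(y_j)$ into $s_2$ for $b\in\mathcal E$, we set $s_2:=y_j$ and repeat the steps $s_4:=\Gamma_1(s_2,s_2)$, $s_2:=s_2+\frac t2s_4$ with the appropriate values of $t$. To evaluate \eqref{eq:chain}, we load $b_l(y_j)$ and set $s_3:=\Gamma_2(s_2,s_2)$. For $i=l-1,\dots,1$ we then load $b_i(y_j)$ and set $s_4:=\Gamma_1(s_2,s_3)$, $s_3:=s_4$. Linear combinations of the results are accumulated in $s_1$, and finally $s_2,s_3,s_4$ are cleared.
\end{proof}

\subsection{Recovering the Laplacian}

\begin{proposition}\label{prop:laplace}
Let $y_j$ be a work species and $\tau>0$. The map $\Theta_\tau$ which replaces $y_j$ by $\Delta\e^{2\tau\Delta}y_j$, clears $s_1,\dots,s_4$, and applies $\e^{2\tau\Delta}$ to all other species is realizable in time $2\tau$.
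\end{proposition}

\begin{proof}
Let $B\subset X^n$ be compact. We first let all species diffuse for the time $\tau$. The set $\e^{\tau\Delta}B$ is compact and tame. The functions $f=\e^{\tau\Delta}y_j$ satisfy $|\Delta f|\le M$ on $\Omega$ for some $M=M(B,\tau)$. Fix a bounded smooth function $\chi$ with $|\chi'|\le1$ which is the identity on $[-M,M]$.

Let $\eps\in(0,1)$, and choose a compact set $\Omega'\subset\Omega$ with $|\Omega\setminus\Omega'|\le\eps$. On $\Omega'$, the eigenvalues of all the matrices $D^2f$ lie in a fixed compact interval. There is a polynomial $p$ with $p(0)=p'(0)=0$ and $|p(z)-z|\le\eps$ on this interval. To obtain it, multiply $z^2$ by a polynomial close to $z/(z^2+\eps^2)$. By Lemma~\ref{lem:trace}, a protocol of arbitrarily short duration achieves
\[
|s_1-\Delta f|\le(d+1)\eps\quad\text{on }\Omega'.
\]
The species other than $s_1,\dots,s_4$ only diffuse during this protocol, so we may assume that they change by at most $\eps$ in $X$. We have no useful bound for $s_1$ near the boundary. However, $\chi$ is bounded, and therefore
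\[
\|\chi(s_1)-\Delta f\|_{L^2}\le C\sqrt\eps
\]
with $C$ independent of $\eps$. The states reached so far form a compact subset of $X^n$. By Lemma~\ref{lem:basic}(a), we can now set $y_j:=\chi(s_1)$ and clear $s_1,\dots,s_4$, up to an error $\eps$ in $X^n$ and in arbitrarily short time. Finally all species diffuse for the time $\tau$. As $\e^{\tau\Delta}\colon L^2\to X$ is bounded, the total error is $O(\sqrt\eps)$.
\end{proof}

\begin{proposition}\label{prop:instr}
Let $y_j$ be a work species. Each of the following assignments, combined with $s:=0$, is realizable in time $0$:
\begin{enumerate}
\item[(P)] $y_j:=\varphi(u,y)$, where $\varphi$ is smooth with bounded gradient;
\item[(M)] $y_j:=\mu y_j$, where $\mu$ is a multiplier.
\end{enumerate}
\end{proposition}

\begin{proof}
For (P), set $s_1:=\varphi(u,y)$, then $y_j:=s_1$, then $s:=0$.

For (M), fix $\sigma>0$ and a polynomial $p(z)=\sum_{i\le l}a_iz^i$ with $l\ge1$. Put $\tau=\sigma/(2l)$. Set $s_5:=y_j$ and $y_j:=a_ls_5$. For $i=l-1,\dots,0$, apply $\Theta_\tau$ and then set $y_j:=y_j+a_is_5$. Finally clear $s$. This is Horner's scheme. It realizes in time $\sigma$ the map which replaces $y_j$ by $p(\Delta)\e^{\sigma\Delta}y_j$ and applies $\e^{\sigma\Delta}$ to the inputs and to the other work species.

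The functions $p(-\lambda)\e^{-\sigma\lambda/2}$ are dense in $C_0([0,\infty))$. Indeed, the Laplace transform of an annihilating measure vanishes to infinite order at $\sigma/2$, and hence identically. So $p(\Delta)\e^{\sigma\Delta/2}$ can be made arbitrarily close to the multiplier $\e^{-\sigma\Delta/2}\mu$ in $\mathcal B(L^2)$. Then $p(\Delta)\e^{\sigma\Delta}$ is close to $\mu$ in $\mathcal B(X)$. We pass to this limit first, and then let $\sigma\to0$.
\end{proof}

A \emph{program} is a map $\Psi\colon X^m\to X^m$ of the following kind. Starting from $y=0$, one applies finitely many assignments (P) and (M), and $\Psi(u)$ is the final value of $\bar y:=(y_1,\dots,y_m)$. Programs are Lipschitz continuous, and a program followed by a multiplier is again a program. By Proposition~\ref{prop:instr}, the map $w\mapsto(u,\Psi(u),0)$ is realizable in time $0$. We call a continuous map $\Phi\colon X^m\to X^m$ \emph{programmable} if $J_k\Phi$ is a program for every $k$.

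\subsection{The Autonomous System}

\begin{proposition}\label{prop:clock}
Let $\Phi$ be programmable, $h,M>0$ and $k\in\N$. There are a smooth, globally Lipschitz map $R_k\colon\R^{2m+10}\to\R^{2m+10}$ and a number $h_k\in(h,h+2/k)$ with the following property. Let $u$ denote the first $m$ components of the solution of \eqref{eq:EQ} with $R=R_k$ and $U(0)=(u^0,0)$, and put $u^j:=u(jh_k)$. If $\|u^i\|\le M$ for all $i\le j$, then
\begin{align}
\|u^{j+1}-J_k\Phi(\e^{\Delta/k}u^j)\|&\le1/k,\label{eq:step}\\
\dist\big(u(jh_k+t),[\e^{t\Delta}u^j,u^{j+1}]\big)&\le2/k\qquad(0\le t\le h_k),\label{eq:segment}
\end{align}
where $[\,\cdot\,,\cdot\,]$ denotes a line segment in $X^m$.
\end{proposition}

\begin{proof}
Let $\delta=1/k$, and let $\Psi$ be the program $\e^{-h\Delta}J_k\Phi$. Put
\[
M':=1+\sup_{\|u\|\le M}\|\Psi(u)\|,\qquad B:=\{w:\|u\|\le M,\ \|(y,s)\|\le M'\}.
\]
We define a cycle with four phases. Suppose that it starts at time $0$ from a state in $B$ with input $u^j$.
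\begin{enumerate}[(i)]
\item All species diffuse for the time $\delta$. The set $\e^{\delta\Delta}B$ is relatively compact.
\item We apply a protocol of duration less than $\delta/2$ in which no input reacts, and which is $\delta/3$-close to $w\mapsto(u,\Psi(u),0)$ on $\e^{\delta\Delta}B$. From now on $\|(y,s)\|\le M'$, because $y$ and $s$ only diffuse.
\item All species diffuse for the time $h$. Afterwards $\bar y$ is within $\delta/3$ of $z:=J_k\Phi(\e^{\delta\Delta}u^j)$.
\item Only the inputs react, according to $\partial_tu=\Delta u+a(t)(\bar y-u)$, where $a\ge0$ is smooth and supported in the interior of this phase.
\end{enumerate}
The points $z$ lie in a compact set. So we can make phase (iv) shorter than $\delta/2$, and so short that $\|\bar y(t)-z\|\le2\delta/3$ throughout it. Put $\vartheta(t)=\exp(-\int_0^ta)$, with $a=0$ in the first three phases. Since $u$ and $\bar y$ diffuse at the same rate,
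\[
u(t)=\vartheta(t)\,\e^{t\Delta}u^j+(1-\vartheta(t))\,\bar y(t)
\]
during the whole cycle. We choose $a$ such that $(M+M')\vartheta\le\delta/3$ at the end. This gives \eqref{eq:step} and \eqref{eq:segment}, where $h_k$ is the length of the cycle. If $\|u^{j+1}\|\le M$, then the next cycle starts in $B$ again.

Let $r(t,w)$ be the $h_k$-periodic reaction term obtained in this way, and put $\omega=2\pi/h_k$. We add two species with
\[
\partial_tc_1=\Delta c_1-\omega c_2,\qquad\partial_tc_2=\Delta c_2+\omega(c_1+1),\qquad c(0)=0.
\]
Then $\tilde c:=c_1+1+\mathrm ic_2$ equals $\e^{\mathrm i\omega t}$. We replace $r(t,w)$ by $\zeta(|\tilde c|)\,r(\omega^{-1}\arg\tilde c,w)$, where $\zeta\in C_c^\infty(0,\infty)$ and $\zeta(1)=1$. The resulting kinetics $R_k$ are autonomous, smooth and globally Lipschitz, and they have $n+2=2m+10$ components.
\end{proof}

\begin{proposition}\label{prop:finite}
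Let $\cU\subset C([0,T];X^m)$ be compact and $\eta>0$. The following holds for all sufficiently large $L$, with $h=T/L$. Suppose that $\Phi$ is programmable and
\begin{equation}\label{eq:scheme}
\|\Phi^j(v(0))-v(jh)\|\le\eta\qquad(v\in\cU,\ j\le L).
\end{equation}
Let $M$ exceed all the norms $\|\Phi^j(v(0))\|$ by at least one. Then, for all large $k$, the kinetics $R_k$ satisfy \eqref{eq:approx} with $5\eta$ in place of $\eta$.
\end{proposition}

\begin{proof}
By compactness, for large $L$ every $v\in\cU$ satisfies $\|v(t)-v(t')\|\le\eta$ for $|t-t'|\le2h$, and $\|\e^{t\Delta}v(t')-v(t')\|\le\eta$ for $t\le2h$. By \eqref{eq:step} and Lemma~\ref{lem:orbits}, we have $\|u^j-v(jh)\|\le2\eta$ for $j\le L$ if $k$ is large.

Write $t'\in[0,T]$ as $jh_k+t$ with $j<L$ and $0\le t\le h_k$. For large $k$ we have $t\le t'-jh\le2h$. Both endpoints of the segment in \eqref{eq:segment} are then within $4\eta$ of $v(t')$. It remains to require $2/k\le\eta$.
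\end{proof}

\section{Approximation of Evolution Equations}\label{sec:main}

\subsection{Semilinear Equations}

We consider
\begin{equation}\label{eq:semi}
\partial_tv=Av+F(v)
\end{equation}
under the following assumptions:
\begin{enumerate}[(i)]
\item $A$ generates a $C_0$-semigroup on $X^m$ and acts on each space $P_\lambda X^m$ as a real $m\times m$ matrix $A(\lambda)$.
\item $F\colon\R^m\to\R^m$ is smooth with bounded derivative.
\end{enumerate}
The system \eqref{eq:RD} corresponds to $A(\lambda)=-\lambda D$. For uniformly bounded solutions, the bound in (ii) can be arranged by a cutoff. We write $S(t)$ for the semiflow of \eqref{eq:semi} and put $\Phi_h(u):=\e^{hA}(u+hF(u))$.

\begin{theorem}\label{thm:semilinear}
For every compact $K_0\subset X^m$ and every $T>0$, the solutions of \eqref{eq:semi} on $[0,T]$ with initial values in $K_0$ have an equal diffusion approximation.
\end{theorem}

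\begin{proof}
The $i$-th component of $J_k\Phi_h(u)$ is a sum $\sum_l\mu_{il}(u_l+hF_l(u))$ with multipliers $\mu_{il}$. Each term can be formed in $y_{m+1}$ and added to $y_i$. So $\Phi_h$ is programmable. The variation of constants formula and the discrete Gronwall inequality give
\begin{equation}\label{eq:Lie}
\max_{j\le L}\|\Phi_h^j(v(0))-v(jh)\|\le C\sum_{j<L}\int_0^h\big\|\e^{(h-t)A}F(v(jh+t))-\e^{hA}F(v(jh))\big\|\dd t
\end{equation}
for $h=T/L$, with $C$ independent of $L$ and $v$. The solutions form a compact subset of $C([0,T];X^m)$, so the integrands tend to zero uniformly as $L\to\infty$. Thus \eqref{eq:scheme} holds for large $L$, and Proposition~\ref{prop:finite} applies.
\end{proof}

\subsection{Large Times}

The auxiliary species are overwritten in every cycle, so the accuracy of a cycle does not deteriorate with time. This allows us to follow attractors. We say that $\mathcal A$ \emph{attracts} a set $B$ if $\sup_{u\in B}\dist(S(t)u,\mathcal A)\to0$ as $t\to\infty$.

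\begin{theorem}\label{thm:alltime}
Suppose that $\e^{tA}$ is compact for $t>0$. Let $K_0$ be compact, and let $\mathcal A$ be a compact set which attracts both $K_0$ and a neighbourhood of itself. For every $\eta>0$ and every sufficiently large $T$, the kinetics in Theorem~\ref{thm:semilinear} can be chosen such that, in addition to \eqref{eq:approx},
\[
\dist(u(t),\mathcal A)\le\eta\qquad(t\ge T,\ u(0)\in K_0).
\]
In particular, if $\mathcal A$ is a single point, then \eqref{eq:approx} can be achieved with $T=\infty$.
\end{theorem}

\begin{proof}
It suffices to prove both estimates with a fixed multiple of $\eta$. We may assume that $\eta\le1$ and that $\mathcal A$ attracts its closed $\eta$-neighbourhood $\mathcal A_\eta$. Put $B=K_0\cup\mathcal A_\eta$, and let $T$ be so large that $S(t)B\subset\mathcal A_{\eta/4}$ for $t\ge T$.

Since the semigroup is compact, the solutions starting in $B$ are bounded on $[0,2T]$ and relatively compact in $C([\eps,2T];X^m)$ for every $\eps>0$. The terms in \eqref{eq:Lie} with $jh<\eps$ contribute $O(\eps+h)$. Hence, for large $L$ and $h=T/L$,
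\[
\|\Phi_h^i(a)-S(ih)a\|\le\eta/4\qquad(a\in B,\ i\le2L).
\]
We fix $L$ so large that, moreover, Proposition~\ref{prop:finite} applies on $[0,2T]$ to the solutions starting in $K_0$, and
\[
\|\Phi_h(a)-a\|\le\eta,\qquad\|\e^{t\Delta}a-a\|\le\eta\qquad(a\in\mathcal A,\ t\le2h).
\]
Let $M$ exceed by one the norms of all $\Phi_h^i(a)$ with $a\in B$ and $i\le2L$. We use the kinetics $R_k$ for $\Phi_h$.

The map $\Phi_h$ is Lipschitz and sends the ball of radius $M$ into a compact set, which we enlarge to a compact set $K_1\supset K_0$. As long as $\|u^0\|,\dots,\|u^j\|\le M$, estimate \eqref{eq:step} gives $u^{j+1}=\Phi_h(\e^{\Delta/k}u^j)+o(1)$. Here $o(1)$ refers to $k\to\infty$ and is uniform in $j$ and in $u^0\in K_0$. In particular $\dist(u^j,K_1)=o(1)$, so that $\e^{\Delta/k}u^j=u^j+o(1)$ and
\[
u^{j+1}=\Phi_h(u^j)+o(1).
\]
For large $k$ we conclude the following. If $u^j\in B$ and the bound $M$ holds up to the index $j$, then $\|u^{j+i}-\Phi_h^i(u^j)\|\le\eta/4$ for $i\le2L$. So the bound persists up to $j+2L$, and $u^{j+i}\in\mathcal A_\eta$ for $L\le i\le2L$. By induction, $u^j\in\mathcal A_\eta$ for all $j\ge L$.

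For such $j$, choose $a\in\mathcal A$ with $\|u^j-a\|\le\eta$. The Lipschitz constant of $\Phi_h$ is bounded as $h\to0$. Hence both endpoints of the segment in \eqref{eq:segment} are within $C\eta$ of $a$, where $C$ depends only on $A$ and $F$. This covers $t\ge Lh_k$. For large $k$ we have $Lh_k\le2T$, and Proposition~\ref{prop:finite} covers $[0,2T]$.
\end{proof}

\subsection{Arbitrary Evolutions}

We now drop all assumptions on the form of the equation. A set $\cU\subset C([0,T];X^m)$ is \emph{deterministic} if, for $v,\tilde v\in\cU$,
\[
\tilde v(t_1)=v(t_2)\quad\Longrightarrow\quad\tilde v(t_1+t)=v(t_2+t)
\]
for all $t\ge0$ for which both sides are defined. If $\cU$ is also compact and $h=T/L$, then
\begin{equation}\label{eq:Phi}
\Phi(v(jh)):=v((j+1)h)\qquad(v\in\cU,\ j<L)
\end{equation}
defines a map on a compact set $K\subset X^m$. Its graph is compact, so it is continuous.

\begin{lemma}\label{lem:iterate}
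Let $\mathcal F$ be a set of maps $X^m\to X^m$ with $J_k\mathcal F\subset\mathcal F$ for all $k$. Let $\Phi\colon X^m\to X^m$ be continuous and, on each compact set, a uniform limit of maps in $\mathcal F$. Then for every compact $K_0$, $L\in\N$ and $\eta>0$ there is $\Psi\in\mathcal F$ such that $\|\Psi^j-\Phi^j\|\le\eta$ on $K_0$ for $j\le L$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:orbits}, we can fix $k$ such that $\|(J_k\Phi)^j-\Phi^j\|\le\eta/2$ on $K_0$ for $j\le L$. Let $B$ be a closed ball about zero in the finite-dimensional space $J_kX^m$ whose radius exceeds the norms of these iterates by one. Take $\Psi=J_k\Psi'$, where $\Psi'\in\mathcal F$ is sufficiently close to $\Phi$ on the compact set $K_0\cup B$. Lemma~\ref{lem:orbits}, applied to the map $J_k\Phi$, gives the claim.
\end{proof}

A \emph{marker} is a bounded function $\beta\in X^\kappa$ such that the functions $\psi\circ\beta$ with $\psi\in C_c^\infty(\R^\kappa)$ are dense in $X$. Every continuous injective map on $\overline\Omega$ is a marker, for instance $\beta(x)=x$ on a domain. For $X=L^2(\Omega)$ one can take $\kappa=1$, since every injective Borel map $\Omega\to[0,1]$ is a marker.

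\begin{theorem}\label{thm:marker}
Let $\beta\in X^\kappa$ be a marker, and let $\cU\subset C([0,T];X^m)$ be compact and deterministic. Then $\{(v,\beta):v\in\cU\}$ has an equal diffusion approximation, with $2(m+\kappa)+10$ species.
\end{theorem}

\begin{proof}
By Dugundji's theorem, the map \eqref{eq:Phi} extends continuously to $X^m$. Consider programs with $m+\kappa$ inputs which copy the last $\kappa$ inputs to the last $\kappa$ outputs. Let $\mathcal F$ consist of their first $m$ outputs at $(u,\beta)$, regarded as functions of $u$. By Lemma~\ref{lem:iterate} and Proposition~\ref{prop:finite}, it suffices to approximate $\Phi$ by maps in $\mathcal F$ on a given compact set $B$.

We use a single spatial average at a time, as in \cite{LLS}. The functionals
\[
u\mapsto\cos\big(P_0(\psi(\beta)\cdot u)+\theta\big),\qquad\psi\in C_c^\infty(\R^\kappa;\R^m),\ \theta\in\R,
\]
span an algebra which contains the constants and separates the points of $B$. By a partition of unity and the Stone-Weierstrass theorem, each component $\Phi_i$ is a uniform limit on $B$ of finite sums of terms
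\[
\tilde\psi(\beta)\cos\big(P_0(\psi(\beta)\cdot u)+\theta\big),\qquad\tilde\psi\in C_c^\infty(\R^\kappa).
\]
In these terms we may replace $u$ by $J_ku$ with $k$ large. The functions $J_ku$, $u\in B$, are uniformly bounded, so the products can be cut off to have bounded gradient. Two of the three spare work species now suffice. We form each $J_ku_l$ in the first, accumulate $\psi(\beta)\cdot J_ku$ in the second, apply $P_0$ to it, and add the resulting term to $y_i$.
\end{proof}

\subsection{Flat Tori without a Marker}

In this subsection $\Omega=\R^d/\Lambda$. A map $\Phi$ defined on a subset of $X^m$ is \emph{equivariant} if $\tilde u=u\circ\gamma$ implies $\Phi(\tilde u)=\Phi(u)\circ\gamma$, for all $u,\tilde u$ in its domain and all rigid motions $\gamma$. If $u$ and $u\circ\gamma$ are both $\Lambda$-periodic, then they have the same norm, and a comparison of Fourier series gives $P_\lambda(u\circ\gamma)=(P_\lambda u)\circ\gamma$. Hence programs are equivariant.

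For $\xi$ in the dual lattice, put $z_\xi:=\hat u(\xi)\e^{\mathrm i\xi\cdot x}\in\C^m$. We call $(u,x)$ \emph{generic} if the non-zero vectors $z_\xi$ are pairwise distinct. The generic pairs form a Borel set. For each $u$ almost every $x$ is generic, because $z_\xi=z_\zeta\ne0$ prescribes the value of $\e^{\mathrm i(\xi-\zeta)\cdot x}$.

For an eigenvalue $\lambda$, a vector $a\in\R^m$ and an integer $l\ge1$, we define
\begin{equation}\label{eq:g}
g(u):=P_{l^2\lambda}\big[(a\cdot P_\lambda u)^l\big].
\end{equation}
Let $\mathcal L$ be the linear span of all operators $g$ and $u\mapsto\Delta(g(u)g'(u))$, with $g,g'$ of the form \eqref{eq:g}.

\begin{lemma}\label{lem:rigid}
Let $(u,x)$ and $(\tilde u,\tilde x)$ be generic, and suppose that $\ell(u)(x)=\ell(\tilde u)(\tilde x)$ for all $\ell\in\mathcal L$. Then $u=\tilde u\circ\gamma$ for a rigid motion $\gamma$ with $\gamma x=\tilde x$.
\end{lemma}

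\begin{proof}
A sum of $l$ vectors of length $\sqrt\lambda$ has length $l\sqrt\lambda$ only if all of them coincide. Hence, at the point $x$,
\begin{align*}
g&=\sum_{|\xi|^2=\lambda}(a\cdot z_\xi)^l,\\
\Delta(gg')+(l^2\lambda+l'^2\lambda')gg'&=-2ll'\sum_{|\xi|^2=\lambda}\ \sum_{|\zeta|^2=\lambda'}(a\cdot z_\xi)^l(a'\cdot z_\zeta)^{l'}\,\xi\cdot\zeta .
\end{align*}
The powers $(a\cdot z)^l$ span, over $\C$, all polynomials on $\C^m$ without constant term. For all such polynomials $p,p'$, the two pairs therefore give the same values to
\[
\sum_{|\xi|^2=\lambda}p(z_\xi)\qquad\text{and}\qquad\sum_{|\xi|^2=\lambda}\ \sum_{|\zeta|^2=\lambda'}p(z_\xi)\,p'(z_\zeta)\,\xi\cdot\zeta .
\]
We choose polynomials which equal one at a single non-zero vector and vanish at all the other, finitely many, vectors occurring for either pair. By genericity, the first sums yield a bijection $\xi\mapsto\tilde\xi$ between the Fourier supports of $u$ and $\tilde u$ with $z_\xi=\tilde z_{\tilde\xi}$. The second sums yield $\xi\cdot\zeta=\tilde\xi\cdot\tilde\zeta$. Thus $\tilde\xi=Q\xi$ for some $Q\in O(d)$, and $u(x+\cdot)$ has the same Fourier series as $\tilde u(\tilde x+Q\,\cdot)$.
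\end{proof}

\begin{proposition}\label{prop:dense}
Every continuous equivariant map $\Phi\colon K\to X^m$ on a compact set $K\subset X^m$ is a uniform limit of programs.
\end{proposition}

\begin{proof}
It suffices to approximate $J_k\Phi$ for fixed $k$. Let $\psi(u,x)$ be its $i$-th component, which is a continuous function on $K\times\Omega$. Let $\mathcal N$ be the linear span of the functions $\cos(\ell(u)(x)+\theta)$ with $\ell\in\mathcal L$ and $\theta\in\R$. It is an algebra which contains the constants and separates the same points as $\mathcal L$. For $f\in\mathcal N$ put $e_f(u):=\|f(u,\cdot)-\psi(u,\cdot)\|_{L^2}^2$. We claim that
\begin{equation}\label{eq:minimax}
\inf_{f\in\mathcal N}\ \max_{K}e_f=0 .
\end{equation}

Suppose that $\max_Ke_f>\eta>0$ for all $f$. The set of functions in $C(K)$ which strictly exceed some $e_f$ is open and convex, is stable under addition of non-negative functions, and does not contain the constant $\eta$. By the Hahn-Banach theorem, there is a probability measure $\nu$ on $K$ with $\int e_f\dd\nu\ge\eta$ for all $f\in\mathcal N$.

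The generic pairs have full measure for $\nu\otimes\mathrm dx$. Choose a compact set $Z$ of generic pairs whose complement has measure less than $\eps$. By Lemma~\ref{lem:rigid} and equivariance, $\psi$ takes equal values at any two points of $Z$ which $\mathcal N$ does not separate. The Stone-Weierstrass theorem gives $f\in\mathcal N$ with $|f-\psi|\le\eps$ on $Z$. Let $p$ be a polynomial which is $\eps$-close, on the range of $f$, to the truncation at $\pm\max|\psi|$. Then $p(f)\in\mathcal N$ differs from $\psi$ by at most $2\eps$ on $Z$ and by at most $2\max|\psi|+\eps$ elsewhere. For small $\eps$ this contradicts the choice of $\nu$, which proves \eqref{eq:minimax}.

On $K$, every $f\in\mathcal N$ can be written into $y_i$ by assignments (P) and (M). We form $g$ in $y_{m+1}$ and $g'$ in $y_{m+2}$, and then $\Delta(gg')$ in $y_{m+1}$. We accumulate $\ell$ in $y_{m+3}$ and add a multiple of $\cos(y_{m+3}+\theta)$ to $y_i$. Powers, products and $\Delta$ are applied only to bounded sets of trigonometric polynomials of bounded degree. So the first two can be cut off, and $\Delta$ acts as a multiplier. Finally we apply $\sum_{\lambda\le N_k}P_\lambda$ to $y_i$. This multiplier fixes $\psi(u,\cdot)$ and is bounded from $L^2$ to $X$.
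\end{proof}

\begin{theorem}\label{thm:torus}
Let $\Omega$ be a flat torus, and let $\cU\subset C([0,T];X^m)$ be compact. Suppose that, for all $v,\tilde v\in\cU$ and all rigid motions $\gamma$,
\begin{equation}\label{eq:equi}
\tilde v(t_1)=v(t_2)\circ\gamma\quad\Longrightarrow\quad\tilde v(t_1+t)=v(t_2+t)\circ\gamma
\end{equation}
for all $t\ge0$ for which both sides are defined. Then $\cU$ has an equal diffusion approximation.
\end{theorem}

\begin{proof}
The map $\Phi$ in \eqref{eq:Phi} is continuous and equivariant on $K$. By Proposition~\ref{prop:dense}, there are programs $\Psi_i$ with $\|\Psi_i-\Phi\|\le2^{-i}$ on $K$. Let $\varrho_i$ be the radial retraction of $X^m$ onto the ball of radius $2^{1-i}$. The series
\[
\Psi_1+\sum_{i\ge1}\varrho_i\circ(\Psi_{i+1}-\Psi_i)
\]
converges uniformly and defines a continuous equivariant extension of $\Phi$ to $X^m$. By Proposition~\ref{prop:dense} again, this extension is a uniform limit of programs on each compact set. Lemma~\ref{lem:iterate} gives a program satisfying \eqref{eq:scheme}, and Proposition~\ref{prop:finite} completes the proof.
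\end{proof}

\begin{corollary}\label{cor:collapse}
Let $\Omega$ be a flat torus, and let $S$ be a continuous semiflow on a subset of $X^m$. Suppose that, for every compact set of initial values and every $T$, its trajectories can be approximated in the sense of \eqref{eq:approx} by globally Lipschitz systems \eqref{eq:RD}, with arbitrary $D$ and arbitrarily many auxiliary species starting from zero. Then they can be approximated with $D=I$ and $2m+10$ species.
\end{corollary}

\begin{proof}
Consider two initial values $a$ and $a\circ\gamma$. Lemma~\ref{lem:sym} applies to the approximating systems, and in the limit we get $S(t)(a\circ\gamma)=(S(t)a)\circ\gamma$. The semigroup property now gives \eqref{eq:equi}.
\end{proof}

\section{Three Examples}\label{sec:examples}

\subsection{Turing Patterns}

Let $X=C(\overline\Omega)$ and consider an activator-inhibitor system
\[
\partial_tv_1=d_1\Delta v_1+F_1(v),\qquad\partial_tv_2=d_2\Delta v_2+F_2(v),\qquad 0<d_1<d_2 .
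\]
Let $v_*$ be a linearly stable non-constant steady state, and let $K_0$ be a compact subset of its basin of attraction. By Theorem~\ref{thm:alltime}, a system \eqref{eq:EQ} with $14$ species follows all solutions starting in $K_0$, uniformly in $x$ and in $t\ge0$, up to any prescribed error. If an unstable homogeneous state lies in the closure of the basin, then $K_0$ may contain perturbations of that state which are as small as we wish. This is consistent with Section~\ref{sec:linear}, because the kinetics depend on $K_0$ and use $\tr p(D^2y)$, whose linearization at a constant $y$ vanishes.

On finite time intervals, the kinetics can also be given a chemical form.

\begin{corollary}
Let $X=C(\overline\Omega)$, and let $\cU$ be a compact family of componentwise positive trajectories which has an equal diffusion approximation. Then \eqref{eq:approx} can be achieved by a system \eqref{eq:EQ} with $2m+10$ species and mass action kinetics, in which the auxiliary species start from positive constants.
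\end{corollary}

\begin{proof}
Take an approximation so accurate that $u$ stays positive, and shift the auxiliary species by a large constant. For $t\le T$, all solutions then take values in a compact subset of the interior of a compact box in the open positive orthant. Approximate $R_i(U)/U_i$ uniformly on this box by polynomials $p_i$. By Gronwall's inequality, replacing $R_i$ by $U_ip_i(U)$ changes the solutions arbitrarily little. Each monomial of $U_ip_i(U)$ is the mass action rate of a reaction which produces or consumes one molecule of the $i$-th species.
\end{proof}

\subsection{Dispersive and Quasilinear Equations}

Let $X=L^2(\Omega)$, and let $f\colon\C\to\C$ be smooth in the real sense and globally Lipschitz. The Schr\"odinger equation $\mathrm i\partial_t\psi=-\Delta\psi+f(\psi)$ is of the form \eqref{eq:semi} for $v=(\operatorname{Re}\psi,\operatorname{Im}\psi)$. It is therefore a limit of systems \eqref{eq:EQ} with $14$ species.

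On a flat torus, Lemma~\ref{lem:sym} gives \eqref{eq:equi} for every autonomous equation which is invariant under rigid motions and whose smooth solutions are unique. Theorem~\ref{thm:torus} then covers each compact family of smooth solutions. For instance, $12$ species suffice for the Kuramoto-Sivashinsky equation
\[
\partial_tv=-\Delta^2v-\Delta v-\tfrac12|\nabla v|^2
\]
in any dimension. The theorem also covers cross-diffusion systems $\partial_tv=\operatorname{div}(a(v)\nabla v)+F(v)$ with a smooth positive definite $m\times m$ matrix $a$. It covers quasilinear wave equations $\partial_t^2v=\operatorname{div}(c(v)\nabla v)$ with smooth $c>0$ as well, written as systems for $(v,\partial_tv)$.

\subsection{The Navier-Stokes Equations}

Consider the incompressible Navier-Stokes equations in a bounded smooth planar domain, with no-slip conditions and a steady $L^2$ force. They generate a continuous semiflow on a closed subspace of $L^2(\Omega)^2$. Every compact set of initial values thus gives a compact deterministic family. Theorem~\ref{thm:marker} with $m=2$ and $\kappa=1$ shows that the velocity is approximated in $C([0,T];L^2)$ by two components of a system \eqref{eq:EQ} with $16$ species. The marker depends only on the domain.

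\section{Outlook}\label{sec:outlook}

Our results are qualitative. The kinetics contain many nested time scales, and we have no useful bound for their size in terms of $\eta$. Such a bound would measure the cost of giving up unequal rates. We have also not tried to minimize the number of species, and we do not know whether $m$ plus a constant is enough.

The patterns in Theorem~\ref{thm:alltime} are stationary only up to the error $\eta$, and the auxiliary species keep oscillating. It is natural to ask whether the clock can be removed, so that all species converge to a steady state. Finally, Lemma~\ref{lem:trace} uses that $\Omega$ is flat. On a curved manifold both $\Gamma_2$ and the Riccati identity acquire curvature terms, and our argument does not decide whether equal rates suffice there.

\end{document}
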